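# Generic parabolic semigroups of the ball have no Koenigs function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every fixed-point-free semigroup of holomorphic self-maps of the disc is conjugated to a translation by its Koenigs function. We show that this fails in the ball of every dimension $n\ge2$. A generic parabolic semigroup with prescribed order of vanishing at its Denjoy–Wolff point has no nonconstant meromorphic solution of any Abel or Schröder equation. None of its iterates has a nonconstant semiconjugacy to a linear fractional map, in any dimension. Its model is a flow on $\mathbb C^n$ that is proper in real time and has dense orbits in complex time. We also answer two questions of Arosio on canonical models.

## 1. Introduction

Let $\mathbb B=\mathbb B^n$ be the unit ball of $\mathbb C^n$. The *linear fractional model problem* asks whether a holomorphic self-map $f$ of $\mathbb B$ without fixed points can be intertwined with a linear fractional map $A$, so that $\sigma\circ f=A\circ\sigma$ with $\sigma$ nonconstant. Its basic instance is Abel's equation $\sigma\circ f=\sigma+1$.

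### Previous results

For $n=1$ the answer is always yes, by work of Valiron, Pommerenke, Baker–Pommerenke [BP] and Cowen [Co]. For a semigroup $(\varphi_t)$ the solution is the Koenigs function, which satisfies $\sigma\circ\varphi_t=\sigma+t$.

For $n\ge2$, Bracci, Contreras and Díaz-Madrigal [BCD] characterized the generators of linear fractional semigroups. They noted that Koenigs functions had been constructed only for such semigroups and for regular hyperbolic maps. Intertwining maps were obtained under boundary regularity assumptions by Bracci–Gentili [BG], Bayart [Ba] and Bracci–Gentili–Poggi-Corradini [BGP], among others.

The strongest results without regularity assumptions are due to Arosio and Bracci [AB].

* Every univalent self-map, and every semigroup, has an essentially unique *model*. For a semigroup this is a complex manifold $\Omega\supset\mathbb B$ with a real one-parameter group of automorphisms $\Phi_t$ extending $\varphi_t$, such that $\Omega=\bigcup_{t\geq 0}\Phi_{-t}(\mathbb B)$.
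* The largest Kobayashi hyperbolic factor of the model, the *canonical semi-model*, is a ball $\mathbb B^k$ with an automorphism.
* If the map is hyperbolic, or parabolic with nonzero hyperbolic step, then $k\ge1$ and the automorphism has the same type as the map. So a nonconstant linear fractional semiconjugacy exists in these cases.

Arosio [Ar2] extended canonical semi-models to non-univalent maps. To our knowledge the remaining case, that of parabolic maps of zero step, has stayed open even for semigroups. We solve it in the negative.

### New results

Write $\xi=(\xi_1,\xi')\in\mathbb C\times\mathbb C^{n-1}$ and $e_1=(1,0)$. Let $\mathcal G_s$ be the set of infinitesimal generators $G=(G_1,G')$ on $\mathbb B$ for which
$$\frac{|G_1(\xi)|+|1-\xi_1|^{1/2}|G'(\xi)|}{|1-\xi_1|^s}$$
is bounded and tends to $0$ as $\xi\to e_1$. The supremum of this expression is a norm, and it makes $\mathcal G_s$ a complete metric space.

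**Theorem A.** *Let $n\ge2$ and $1<s<3$. For every $G$ in a dense $G_\delta$ subset of $\mathcal G_s$, the semigroup $(\varphi_t)$ generated by $G$ is parabolic with Denjoy–Wolff point $e_1$, and the following hold.*

1. *If $m$ is meromorphic on $\mathbb B$ and $m\circ\varphi_t=\lambda m+\alpha$ for some $t>0$ and $\lambda,\alpha\in\mathbb C$, then $m$ is constant. In particular, Abel's equation has no solution for any $\varphi_t$.*
2. *If $\sigma:\mathbb B\to\mathbb P^N$ is holomorphic and $\sigma\circ\varphi_t=A\circ\sigma$ for some $t>0$ and some linear fractional map $A$, then $\sigma$ is constant. Here $N$ is arbitrary.*
3. *The model space $\Omega$ is biholomorphic to $\mathbb C^n$.*

The bound $s<3$ is optimal, because $\mathcal G_3=\{0\}$. This is a form of Burns–Krantz rigidity [BK]; see the remark after Lemma 1.

**Corollary B.** *For every $n\ge2$ there is a free holomorphic $\mathbb C$-action on $\mathbb C^n$ with a dense orbit, whose restriction to $\mathbb R$ is proper. The quotient manifold $\mathbb C^n/\mathbb Z$ has no nonconstant meromorphic function.*

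In contrast, free algebraic $\mathbb C$-actions on $\mathbb C^2$ and $\mathbb C^3$ are translations (Rentschler and Kaliman; see [Ka]). Also, for a proper $\mathbb R$-action on a bounded simply connected domain of holomorphy in $\mathbb C^2$, the quotient by $\mathbb Z$ is Stein [MO].

Arosio's survey [Ar1] closes with two questions. Can the canonical semi-model of a parabolic map have $k>0$ and an interior fixed point? Is $\Omega$ always biholomorphic to $\mathbb B^k\times\mathbb C^{n-k}$? The same kind of vector fields answers both.

**Theorem C.**

1. *For $n\ge2$ there is a parabolic semigroup of $\mathbb B^n$ whose canonical semi-model is a group of rotations of $\mathbb B^{n-1}$.*
2. *For $n\ge3$ there is a hyperbolic semigroup of $\mathbb B^n$ whose model space is not biholomorphic to any $\mathbb B^k\times\mathbb C^{n-k}$.*

The idea behind Theorem A is the following. For $n\ge2$ a nonzero generator can vanish on a complex hyperplane through the Denjoy–Wolff point. Its complex trajectories then have periods around that hyperplane. We insert an almost vanishing field of this kind very close to $e_1$. A trajectory can travel towards $e_1$, go once around the hyperplane, and come back to a prescribed place after a huge complex time. Baire's theorem produces infinitely many such returns, in the spirit of the Anosov–Katok method. No Abel function is compatible with them.

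## 2. The cone of generators

In $\mathbb C\times\mathbb C^{n-1}$ put
$$H_0=\{\operatorname{Re}z>|w|^2\},\qquad \rho=\operatorname{Re}z-1-|w|^2,\qquad H=\{\rho>0\}\subset H_0 .$$
The map $\xi\mapsto(z,w)=(2,\xi')/(1-\xi_1)$ is a biholomorphism $\mathbb B\to H$, and $1-|\xi|^2=4\rho/|z|^2$. All powers of $z$ are principal.

For a holomorphic vector field $X=(a,b)$ on $H$ or $H_0$, set
$$\theta_X=a-2\langle b,w\rangle,\qquad |X|_*=|a|+|z|^{1/2}|b| .$$
Then $|\theta_X|\le2|X|_*$, and $\operatorname{Re}\theta_X$ is the derivative of $\rho$ along real trajectories. Call $X$ *positive* if $\operatorname{Re}\theta_X\ge0$. The positive fields form a convex cone.

Put $\gamma=2-s\in(-1,1)$ and $\|X\|=\sup_H|X|_*/|z|^\gamma$. Let $\mathcal P$ be the set of positive fields on $H$ with $\|X\|<\infty$ and $|X|_*=o(|z|^\gamma)$ as $z\to\infty$. It is a closed cone in a Banach space. Convergence in $\mathcal P$ implies locally uniform convergence.

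**Lemma 1.** *The change of variables identifies $\mathcal G_s$ with $\mathcal P$, with equivalent norms. A zero-free element generates a parabolic semigroup with Denjoy–Wolff point $e_1$.*

*Proof.* We have $a=z^2G_1/2$ and $b=z(G'+wG_1)/2$. Hence
$$|X|_*\asymp|z|^2\big(|G_1|+|1-\xi_1|^{1/2}|G'|\big),$$
and the growth conditions correspond.

If $X\in\mathcal P$, then $\rho$ does not decrease along trajectories and $|\dot z|\le C|z|$. So trajectories exist for all positive time, and $X$ is a generator.

Conversely, if $G\in\mathcal G_s$, the growth bound gives
$$\varphi_t(x,0)=(x+o(x),o(\sqrt x))\qquad (x\to+\infty).$$
Thus $e_1$ is a boundary fixed point with dilation $1$. Julia's lemma [Ru, §8.5] gives $\rho\circ\varphi_t\ge\rho$, so $X$ is positive.

A zero-free generator has a Denjoy–Wolff point on the sphere [BCD, Theorem 1.1]. That point is $e_1$, because the horospheres $\{\rho>c\}$ are invariant. ∎

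*Remark.* If $s=3$, then for fixed $w$ the function $\theta_X(\cdot,w)$ is holomorphic on a half-plane, has nonnegative real part, and is $o(1/|z|)$. So it vanishes. Differentiating in $\bar w$ gives $b=0$, and then $a=0$.

The next lemma improves the decay of a positive field.

**Lemma 2.** *Let $-1<\nu<\kappa<1$. Let $X$ be positive on $H$ or $H_0$, with $|X|_*/|z|^\kappa$ bounded and tending to $0$ as $z\to\infty$. For every $\varepsilon>0$ there is a positive field $\widetilde X$ on the same domain with*
$$|\widetilde X-X|_*\le\varepsilon|z|^\kappa,\qquad |\widetilde X|_*\le C\min(|z|^\kappa,|z|^\nu).$$

*Proof.* Put $\chi=(1+z/L)^{\nu-\kappa}$ and $\widetilde X=\chi\cdot\big(X+(\tfrac\varepsilon2z^\kappa,0)\big)$. The argument of $\chi z^\kappa$ lies between $\nu\arg z$ and $\kappa\arg z$. Hence $\operatorname{Re}(\chi z^\kappa)\ge c|\chi||z|^\kappa$, with $c>0$ independent of $L$. Positivity of $X$ gives
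$$\operatorname{Re}(\chi\theta_X)\ge-2|\chi|\,\big|\chi/|\chi|-1\big|\,|X|_* .$$
We have $|\chi|\le1$, and $\chi\to1$ uniformly on bounded sets as $L\to\infty$. So both $\big|\chi/|\chi|-1\big|\,|X|_*/|z|^\kappa$ and $|\chi-1|\,|X|_*/|z|^\kappa$ tend to $0$ uniformly. Any large $L$ works. ∎

From now on fix exponents with
$$-1<\nu<\mu<\min(\gamma,0),\qquad \max(\gamma,0)<\kappa<1 .$$

**Connections.** We say that $X$ *connects $p$ to $q$ in time $\tau\in\mathbb C$* if there are piecewise smooth paths $c$ from $p$ to $q$ in the domain, and $\varsigma$ from $0$ to $\tau$ in $\mathbb C$, such that $c'=\varsigma'X(c)$.

Connections can be reversed and concatenated. They are also *stable*: if $\varsigma$ is kept fixed, $q$ depends continuously on $p$ and on $X$, for locally uniform convergence.

**Dilations.** The maps $D_R(z,w)=(Rz,\sqrt R\,w)$ are automorphisms of $H_0$. Put $X^R=R^{\mu-1}(D_R)_*X$. This operation preserves positivity, and
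$$|X^R|_*(D_Rp)=R^\mu|X|_*(p).\tag{1}$$
The map $D_R$ takes connections for $X$ to connections for $X^R$, and multiplies their times by $R^{1-\mu}$.

**A transport field.** Let
$$T=\big(z^\mu,\tfrac12z^{\mu-1}w\big).$$
Then $T^R=T$ and $\theta_T=z^{\mu-1}(z-|w|^2)$. With $\vartheta=\arg z$, the real part of $\theta_T$ equals $|z|^\mu\cos\mu\vartheta>0$ at $w=0$. At $|w|^2=\operatorname{Re}z$ it equals $|z|^\mu\sin\vartheta\,\sin((1-\mu)\vartheta)\ge0$. It is affine in $|w|^2$, so $\operatorname{Re}\theta_T>0$ on $H_0$. In particular $T\in\mathcal P$.

The map $u=w/\sqrt z$ takes values in $\mathbb B^{n-1}$, and $Tu=0$. Suppose $Z=(a,b)$ satisfies $|Z-T|_*\le\frac12|z|^\mu$. Its complex trajectories and their time are given by
$$\frac{du}{dz}=F_Z(z,u):=\frac{Zu}{a},\qquad d\tau=\frac{dz}{a}.$$
Every field $Y$ satisfies $|Yu|\le|Y|_*/|z|$. So for two fields $Z,Z'$ as above,
$$F_T=0,\qquad |F_Z-F_{Z'}|\le4|Z-Z'|_*\,|z|^{-1-\mu},\qquad |1/a|\le2|z|^{-\mu}.\tag{2}$$

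## 3. Connecting any two open sets

**Lemma 3.** *Let $Z\in\mathcal P$ satisfy $|Z-T|_*\le C|z|^\nu$, and let $U\subset H$ be open and nonempty. There is a solution $u(x)$ of $u'=F_Z(x,u)$ on a real half-line $[x_0,\infty)$ that converges to a point of the open ball $\mathbb B^{n-1}$. Its points $(x,\sqrt x\,u(x))$ lie in $H$ and are connected by $Z$ to a point of $U$.*

*Proof.* Along real trajectories,
$$\frac d{dt}z^{1-\mu}=(1-\mu)\big(1+O(|z|^{\nu-\mu})\big).$$
Start at $(x,0)$ with $x$ large. Then $z^{1-\mu}-x^{1-\mu}$ stays in the sector $|\arg|\le1/10$. Consequently $|z|$ increases to $\infty$ and $|dz|\le2\,d|z|$. By (2), $|u|=O(x^{\nu-\mu})$ on the whole trajectory. So the points $D_{1/|z|}(z,w)$ of this trajectory stay in a compact subset of $H_0$.

The trajectory of a point of $U$ stays at bounded Kobayashi distance from this one, and dilations are isometries of $H_0$. So it also has $z\to\infty$, and along it $\cos(\arg z)-|u|^2$ is bounded below by a positive constant.

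From a late point of this trajectory, solve $du/dz=F_Z$ along the circular arc from $z$ to $|z|$, and then along $[|z|,\infty)$. By (2), $u$ changes by $O(|z|^{\nu-\mu})$ in total. So the path stays in $H=\{|u|^2<\cos(\arg z)-1/|z|\}$, and $u$ converges in $\mathbb B^{n-1}$. ∎

On the right half-plane define
$$g(z)=(1+z^{\mu-1})^{-1/(2(1-\mu))}.$$
Then $g'/g=z^{\mu-1}/(2(z+z^\mu))$ and $g(\infty)=1$. For $x>0$ we have $0<g(x)<\sqrt x$, and $g(x)/\sqrt x\to1$ as $x\to0$.

The next lemma is the heart of the construction.

**Lemma 4.** *Let $u_0,u_1\in\mathbb B^{n-1}$ and $\omega\in\mathbb C\setminus\mathbb R$. There are a positive multiple $\tau_0$ of $\omega$, a constant $C_0$, and positive fields $P_\Lambda$ on $H_0$, for $\Lambda\ge1$, with the following properties.*

*(a) Each $|P_\Lambda|_*$ is bounded, and $|P_\Lambda|_*\le C_0|z|$ for $|z|\le1$.*

*(b) Fix $r\in(0,1)$. For large $\Lambda$, the field $T+P_\Lambda$ connects $(r,g(r)u_0)$ to a point $q_\Lambda$ in time $\tau_\Lambda$, within $H_0$. As $\Lambda\to\infty$, we have $q_\Lambda\to(r,g(r)u_1)$ and $\tau_\Lambda\to\tau_0$.*

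*Proof.* Choose $\ell\in\mathbb R$ and $\iota=\pm1$ so that $\tau_0=-4\pi i\iota(\frac72+i\ell)$ is a positive multiple of $\omega$. Write $u_1-u_0=2\pi i\iota v\mathbf e$, with $v\ge0$ and $\mathbf e$ a unit vector. For $\operatorname{Re}\zeta>0$ put
$$\beta(\zeta)=\frac1{\zeta+\zeta^{-1}+1+i\ell}.$$
Then $\operatorname{Re}\beta>0$ and $|\beta|\le C\min(|\zeta|,|\zeta|^{-1})$. With $\zeta=z/\Lambda^2$ and $w_{\mathbf e}=\langle w,\mathbf e\rangle$, define
$$P_\Lambda=\beta(\zeta)\Big(\Lambda(\Lambda-w_{\mathbf e}+v),\ \tfrac12(\Lambda-w_{\mathbf e})\,\mathbf e\Big).$$
This field is positive, because
$$\theta_{P_\Lambda}=\beta(\zeta)\big(|\Lambda-w_{\mathbf e}|^2+\Lambda v\big).$$
Property (a) follows from the bound on $\beta$ and from $|w|^2<|z|$.

*The differential equation.* Let $\Gamma$ be the following contour in the $z$-plane. It runs from $r$ to $\Lambda^2$ along the real axis, goes once around the circle $|z-2\Lambda^2|=\Lambda^2$ with orientation $\iota$, and returns along the real axis to $r$.

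Put $Y=T+P_\Lambda$ and $y=w-z\mathbf e/(2\Lambda)$. Direct computation gives
$$Yy=\tfrac12z^{\mu-1}y-\frac{z^\mu}{4\Lambda}\mathbf e-\frac v2\beta(\zeta)\mathbf e,$$
$$a:=Yz=a_0+z^\mu+\Lambda\beta(\zeta)\big(v-\langle y,\mathbf e\rangle\big),\qquad a_0=\Lambda^2\beta(\zeta)(1-\zeta/2).$$

Consider $z\in\Gamma$ and $|y|\le M$. Constants below may depend on $r$ and $M$, but not on $\Lambda$. We have
$$|a_0|\asymp|z|,\qquad a_0=z(1+O(|\zeta|)),\qquad a=a_0+z^\mu+O(|z|/\Lambda).$$
Hence $|a|\asymp|z|$ for large $\Lambda$. Indeed, where $|\zeta|$ is small, $z$ is real and $\operatorname{Re}a\ge z/2$. Elsewhere $a_0$ dominates. It follows that
$$\frac1a-\frac1{z+z^\mu}=O\Big(\frac1{\Lambda^2}+\frac1{\Lambda|z|}\Big),\qquad \frac1a-\frac1{a_0}=O\Big(|z|^{\mu-2}+\frac1{\Lambda|z|}\Big).$$
Use the first estimate on the first term of $Yy$ and the second on the last term. The equation $dy/dz=Yy/a$ becomes
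$$\frac{dy}{dz}=\frac{g'}g\,y+\frac{v\mathbf e}{z-2\Lambda^2}+E,\qquad E=O\big(|z|^{\mu-1}\Lambda^{-1}+\Lambda^{-3}\big).$$
Since $\mu<0$ and $\Gamma$ has length $O(\Lambda^2)$, we get $\int_\Gamma|E|\,|dz|=O(1/\Lambda)$.

*The endpoint.* On $\Gamma$, both $g$ and $1/g$ are bounded independently of $\Lambda$. Start at $(z,w)=(r,g(r)u_0)$. As long as $|y|\le M$, integration along $\Gamma$ gives
$$\frac{y}{g(z)}=u_0+v\mathbf e\int_r^z\frac{dz'}{(z'-2\Lambda^2)\,g(z')}+O(1/\Lambda).\tag{3}$$
The integral is bounded independently of $M$ and $\Lambda$. So if we fix $M$ large and then take $\Lambda$ large, the solution exists along all of $\Gamma$ with $|y|<M$.

Over the whole contour the two segments cancel in (3). The circle contributes $2\pi i\iota v\mathbf e/g(2\Lambda^2)$, which tends to $u_1-u_0$. Hence $q_\Lambda\to(r,g(r)u_1)$.

*The path stays in $H_0$.* On $\Gamma$ we have $|\zeta|^2\le3\operatorname{Re}\zeta$, so
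$$|w|\le M+\big(\tfrac34\operatorname{Re}z\big)^{1/2}.$$
Thus $|w|^2<\operatorname{Re}z$ once $\operatorname{Re}z$ exceeds a constant $L$. On the initial and final pieces, where $r\le z\le L$, formula (3) shows that $w$ converges uniformly to $g(z)u_0$ and $g(z)u_1$ respectively. These limit paths lie in $H_0$.

*The time.* We have $\tau_\Lambda=\int_\Gamma dz/a(z,y)$. Replacing $y$ by $0$ changes the integrand by $O(1/(\Lambda|z|))$, and so changes the integral by $O(\Lambda^{-1}\log\Lambda)$. After this replacement the two segments cancel. The integral over the circle tends to
$$\iota\oint_{|\zeta-2|=1}\frac{d\zeta}{\beta(\zeta)(1-\zeta/2)}=-\frac{4\pi i\iota}{\beta(2)}=\tau_0 .\qquad∎$$

**Proposition 5.** *Let $U_0,U_1\subset H$ be nonempty open sets, $I$ a nonempty open arc of the unit circle, and $N>0$. Consider the fields in $\mathcal P$ that connect a point of $U_0$ to a point of $U_1$ in a time $\tau$ with $|\tau|>N$ and $\tau/|\tau|\in I$. They form an open dense subset of $\mathcal P$.*

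*Proof.* Openness follows from stability. We prove density in three steps.

*Step 1: reduction.* By Lemma 2, applied with the exponents $\nu<\gamma$, every element of $\mathcal P$ is a limit of positive fields $X_0$ with $|X_0|_*=O(|z|^\nu)$. For small $c>0$, the field $X_0+cT$ is close to $X_0$. It equals $cZ$, where $Z\in\mathcal P$ and $|Z-T|_*\le C|z|^\nu$.

A positive constant factor only rescales time. So it suffices to approximate such a $Z$ by fields that connect $U_0$ to $U_1$ in arbitrarily large times with direction in $I$.

*Step 2: the two legs.* Apply Lemma 3 to $U_0$ and $U_1$. We get solutions $u_i(x)$ on $[x_0,\infty)$ with limits $u_i\in\mathbb B^{n-1}$, for $i=0,1$. Choose $\lambda<1$ with $\sup_x|u_i(x)|<\lambda$ for both $i$.

Increase $x_0$ so that all points $(x,\sqrt x\,u)$ with $x\ge x_0$ and $|u|\le(1+\lambda)/2$ lie in $H$ and satisfy $|Z-T|_*\le x^\mu/4$. By (2) and Cauchy's estimates, $F_Z(x,\cdot)$ has Lipschitz constant $O(x^{\nu-\mu-1})$ on $\{|u|\le\lambda\}$. This is integrable on $[x_0,\infty)$.

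We claim that there are $\eta\in(0,\frac14)$ and $t_*>0$ with the following property.

> $(*)$ Let $x_1>x_0$ and $\|Z'-Z\|<\eta$. Suppose $|Z'-Z|_*\le\eta\,(x/x_1)^{\kappa-\mu}x^\mu$ at all points with $z=x\in[x_0,x_1]$. If $|u-u_i(x_1)|<\eta$, then $Z'$ connects $(x_1,\sqrt{x_1}\,u)$ to a point of $U_i$, in a time of modulus at most $2x_1^{1-\mu}+t_*$.

Indeed, (2) gives
$$\int_{x_0}^{x_1}\sup_{|u|\le\lambda}|F_{Z'}-F_Z|\,dx\le\frac{4\eta}{\kappa-\mu}.$$
By Gronwall's inequality, for small $\eta$ the solution of $u'=F_{Z'}$ through $(x_1,u)$ exists on $[x_0,x_1]$ and stays within $C\eta$ of $u_i(x)$. Here $C$ does not depend on $x_1$. By (2), the time along this leg has modulus at most $2x_1^{1-\mu}$. Finally, apply stability to one fixed connection from $(x_0,\sqrt{x_0}\,u_i(x_0))$ to $U_i$. This proves $(*)$.

*Step 3: the perturbation.* Apply Lemma 4 to $u_0,u_1$ and a nonreal $\omega\in I$. We choose $r$, $\Lambda$, $\varepsilon$ and $R$, in this order.

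Take $r$ so small that:

* $(C_0+1)r^{\kappa-\mu}<\eta$;
* $|g(r)/\sqrt r-1|<\eta/4$;
* the closed disc of radius $6r^{1-\mu}$ about $\tau_0$ lies in the open cone $(0,\infty)\cdot I$.

For a large $\Lambda$, the field $T+P_\Lambda$ has a connection
$$\text{from }(r,\sqrt r\,u_0')\text{ to }(r,\sqrt r\,u_1')\text{ in time }\tau_\Lambda,\qquad |u_i'-u_i|<\eta/2,\quad|\tau_\Lambda-\tau_0|<r^{1-\mu}.\tag{4}$$

Apply Lemma 2 to $P_\Lambda$ on $H_0$, obtaining a positive field $P$. Take $\varepsilon\le1$ so small that $T+P$ still has a connection as in (4). We have $|P|_*\le(C_0+1)|z|^\kappa$ for $|z|\le1$. Everywhere on $H_0$ we have
$$|P|_*\le C\min(|z|^\kappa,|z|^\nu)\le C|z|^\gamma.$$

Set $Z'=Z+P^R\in\mathcal P$. By (1), $\|Z'-Z\|\le CR^{\mu-\gamma}$, which tends to $0$ as $R\to\infty$. Also
$$(Z')^{1/R}=T+P+(Z-T)^{1/R},\qquad |(Z-T)^{1/R}|_*\le CR^{\nu-\mu}|z|^\nu,$$
and the domains $D_{1/R}H$ exhaust $H_0$. So for large $R$ the field $(Z')^{1/R}$ has a connection as in (4). Put $x_1=rR$. After dilation, $Z'$ connects $(x_1,\sqrt{x_1}\,u'_0)$ to $(x_1,\sqrt{x_1}\,u'_1)$ within $H$, in time $R^{1-\mu}\tau_\Lambda$.

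At points with $z=x\in[x_0,x_1]$, formula (1) gives
$$|P^R|_*\le(C_0+1)\,r^{\kappa-\mu}(x/x_1)^{\kappa-\mu}x^\mu .$$
Moreover $u_i(x_1)\to u_i$ as $R\to\infty$. So for large $R$, property $(*)$ applies at both ends.

Concatenating the three connections, we see that $Z'$ connects $U_0$ to $U_1$ in a time $\tau$ with
$$|R^{\mu-1}\tau-\tau_0|\le5r^{1-\mu}+2t_*R^{\mu-1}.$$
For large $R$ the direction of $\tau$ lies in $I$, and $|\tau|\to\infty$. ∎

## 4. The model space is generically $\mathbb C^n$

We use the following form of the Andersén–Lempert theorem [AL, FR]. If $(\varphi_t)$ is a semigroup on a convex domain in $\mathbb C^n$, $n\ge2$, then each $\varphi_t$ is a locally uniform limit of automorphisms of $\mathbb C^n$. (The generator is a limit of polynomial fields, and the flow of a polynomial field is a limit of automorphisms wherever it is defined.) Note that $H$ is convex.

For $K\subset H$ compact and $N\in\mathbb N$, let $\mathcal A(K,N)$ be the set of $X\in\mathcal P$ for which there are $t\ge1$ and $\Psi\in\operatorname{Aut}(\mathbb C^n)$ with
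$$\sup_K|\Psi\circ\varphi_t-\mathrm{id}|<1/N,\qquad \Psi(H)\supset N\overline{\mathbb B}.$$

**Lemma 6.** *The set $\mathcal A(K,N)$ is open and dense in $\mathcal P$.*

*Proof.* Openness is clear. Let $S=(z^\mu,-\frac12z^{\mu-1}w)$. Then $S^R=S$. Also $S\in\mathcal P$, because
$$\operatorname{Re}\theta_S\ge|z|^\mu(\cos\mu\vartheta-\cos\vartheta)\ge0.$$
As in Step 1 above, it suffices to verify the condition, with arbitrarily large $t$, for a field $Z\in\mathcal P$ with $|Z-S|_*\le C|z|^\nu$. Let $\varphi_t$ be its flow. We use the classical argument for pinched contractions [RR, Wo].

Put $R_j=e^j$, $\bar s=(e^{1-\mu}-1)/(1-\mu)$ and $s_j=\bar sR_j^{1-\mu}$. Since $Z^{1/R}\to S$ as $R\to\infty$, the maps
$$f_j=D_{R_{j+1}}^{-1}\circ\varphi_{s_j}\circ D_{R_j}$$
converge near $o=(1,0)$ to $f=D_e^{-1}\circ\exp(\bar sS)$. The map $f$ fixes $o$, and
$$df_o=\operatorname{diag}(e^{\mu-1},e^{-1},\dots,e^{-1}).$$
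Since $\mu>-1$, we have $\|df_o\|^2\|df_o^{-1}\|<1$. So there are a ball $B\Subset H_0$ about $o$, an index $j_0$, and constants $A<1$ and $A'$ with $A^2A'<1$, such that for $j\ge j_0$
$$D_{R_j}B\subset H,\qquad f_j(B)\subset B,\qquad \|df_j\|\le A\ \text{ and }\ \|df_j^{-1}\|\le A'\ \text{ on }B.$$
We may also assume that the second derivatives of the $f_j$ are uniformly bounded on $B$.

Let $t_j=s_{j_0}+\dots+s_{j-1}$ and $Q_j=D_{R_j}^{-1}\circ\varphi_{t_j}:H\to H_0$, so that $Q_{j+1}=f_j\circ Q_j$. Then $Q_j\to o$ on the open set $D_{R_{j_0}}B$. Since $H_0$ is biholomorphic to a ball, Vitali's theorem gives $Q_j\to o$ locally uniformly on $H$.

Fix $p\in D_{R_{j_0}}B$. Let $L_j$ be the affine Taylor polynomial of $Q_j$ at $p$, and put $h_j=L_j^{-1}\circ Q_j$. On compact sets $|Q_j-Q_j(p)|=O(A^j)$. Taylor's formula for $f_j$ therefore gives
$$h_{j+1}-h_j=O\big((A^2A')^j\big).$$
So $h_j$ converges to a map $h$ with $dh_p=\mathrm{id}$. By Hurwitz's theorem $h$ is univalent.

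Each $h_j$ is a limit of automorphisms of $\mathbb C^n$, hence so is $h$. Choose an automorphism $\Psi_0$ so close to $h$ near $K$ that $|\Psi_0^{-1}\circ h-\mathrm{id}|<1/N$ on $K$. Put
$$\Psi=\Psi_0^{-1}\circ L_j^{-1}\circ D_{R_j}^{-1}.$$
For large $j$, the map $\Psi\circ\varphi_{t_j}=\Psi_0^{-1}\circ h_j$ is within $1/N$ of the identity on $K$. Since $L_j\to o$ locally uniformly on $\mathbb C^n$, also $\Psi^{-1}(N\overline{\mathbb B})\subset D_{R_j}B\subset H$. ∎

**Lemma 7.** *If $X$ belongs to every $\mathcal A(K,N)$, then its model space $\Omega$ is biholomorphic to $\mathbb C^n$.*

*Proof.* We glue charts in the manner of [ABW]. We construct times $t_j\uparrow\infty$ and maps $k_j=A_j\circ\Phi_{t_j}$ on $\Omega_j=\Phi_{-t_j}(H)$, with $A_j\in\operatorname{Aut}(\mathbb C^n)$ and $k_j(\Omega_j)\supset j\overline{\mathbb B}$. Start with $t_1=0$ and a suitable affine $A_1$.

Given $k_j$, take $t$ and $\Psi$ for large $K$ and $N$. Put $t_{j+1}=t_j+t$ and $A_{j+1}=A_j\circ\Psi$. On $\Omega_j$ we have
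$$k_{j+1}=A_j\circ(\Psi\circ\varphi_t)\circ\Phi_{t_j}.$$
So we can arrange both $k_{j+1}(\Omega_{j+1})\supset(j+1)\overline{\mathbb B}$ and $|k_{j+1}-k_j|<2^{-j}$ on any prescribed compact set $K_j\subset\Omega_j$.

Choose the $K_j$ increasing, with interiors exhausting $\Omega$, and with $K_j\supset k_j^{-1}(j\overline{\mathbb B})$. Then $k_j$ converges to a holomorphic map $k:\Omega\to\mathbb C^n$. By Rouché's theorem its image contains every ball $(j-1)\mathbb B$. So $k$ is surjective. Being a nondegenerate limit of injective maps, it is also injective. ∎

## 5. Proofs of Theorem A and Corollary B

The zero-free fields form a $G_\delta$ subset of $\mathcal P$. This subset is dense, because $\operatorname{Re}\theta_{X+cT}>0$ for $c>0$. Intersect it with:

* the sets of Proposition 5, for countable bases of open sets and arcs and all $N\in\mathbb N$;
* the sets $\mathcal A(K,N)$, for $K$ in a compact exhaustion of $H$ and all $N\in\mathbb N$.

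By Baire's theorem the intersection is a dense $G_\delta$. Fix $X$ in it.

By Lemma 1 the semigroup is parabolic. By Lemma 7 we may identify its model space with $\mathbb C^n$, which proves (3).

The group $\Phi_t$ is generated by an $\mathbb R$-complete holomorphic field $V$ on $\mathbb C^n$ that extends $X$. By a theorem of Forstnerič [F], every $\mathbb R$-complete holomorphic field on $\mathbb C^n$ is $\mathbb C$-complete. So $\Phi_\tau$ is defined for all $\tau\in\mathbb C$, and a connection from $p$ to $q$ in time $\tau$ gives $\Phi_\tau(p)=q$. The real flow moves any two points into $H$. Hence Proposition 5 yields:

> **(W)** For all $p,q\in\mathbb C^n$ and $|\omega|=1$ there are $p_j\to p$ and $\tau_j\to\infty$ such that $\tau_j/|\tau_j|\to\omega$ and $\Phi_{\tau_j}(p_j)\to q$.

**Lemma 8.** *A meromorphic function $m$ on $\mathbb C^n$ is constant in each of the following cases:*

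*(a) $Vm=\alpha$ or $Vm=\lambda m$, with $\alpha,\lambda\in\mathbb C$;*

*(b) $m\circ\Phi_t=m$ for some $t>0$.*

*Proof.* (a) In the first case $m\circ\Phi_\tau=m+\alpha\tau$. Apply (W) to points $p,q$ at which $m$ is holomorphic. It gives $\alpha=0$, and then $m(p)=m(q)$.

In the second case $m\circ\Phi_\tau=e^{\lambda\tau}m$. Suppose $m\not\equiv0$ and $\lambda\ne0$. Take $p=q$ with $m$ holomorphic and nonzero there, and take $\omega$ with $\lambda\omega>0$. Then (W) gives $e^{\lambda\tau_j}\to1$, whereas $|e^{\lambda\tau_j}|\to\infty$. So $Vm=0$, and the first case applies.

(b) Rescale time so that $t=1$. By (a) it suffices to show that $Vm\equiv0$. Suppose not.

Write $m=f_1/f_0$, with entire functions $f_0,f_1$ that are coprime at every point. Invariance gives $f_i\circ\Phi_1=e^{\psi}f_i$ for $i=0,1$, with one entire function $\psi$.

Choose $p$ with $f_0(p)\ne0$ and $Vm(p)\ne0$, such that the arc $\Phi_{[0,1]}(p)$ avoids the codimension two set $\{f_0=f_1=0\}$. Almost every $p$ will do. The function $M(\tau)=m(\Phi_\tau p)$ is meromorphic and nonconstant. Since $M([0,1])$ has empty interior, there is $\tau_*$ with $\operatorname{Im}\tau_*>0$ and $c=M(\tau_*)\in\mathbb C\setminus M([0,1])$.

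Put $f=f_1-cf_0$. Then $f\circ\Phi_1=e^\psi f$. Moreover $f$ vanishes at $\Phi_{\tau_*}(p)$, but nowhere on the arc. So
$$J(x)=\int_0^1\frac{Vf}{f}(\Phi_tx)\,dt-\psi(x)$$
is continuous near $p$.

By (W) there are $p_j\to p$ and $\tau_j$ with $\operatorname{Im}\tau_j\to+\infty$ and $q_j=\Phi_{\tau_j}(p_j)\to p$. The zeros of $\tau\mapsto f(\Phi_\tau p_j)$ form a $1$-periodic set. Let $N_j$ be their number, modulo $1$, in the strip $0<\operatorname{Im}\tau<\operatorname{Im}\tau_j$.

Apply the argument principle to the parallelogram with vertices $0,\,1,\,1+\tau_j,\,\tau_j$. If there are zeros on the two slanted sides, indent both sides in the same way. These two sides together contribute $\psi(q_j)-\psi(p_j)$. Therefore
$$2\pi iN_j=J(p_j)-J(q_j)\longrightarrow0 .$$
But by Hurwitz's theorem there is a zero near $\tau_*$ for large $j$, so $N_j\ge1$. This is a contradiction. ∎

**Proof of (1).** Let $m\circ\varphi_t=\lambda m+\alpha$. If $\lambda=0$, then $m$ is constant, because $\varphi_t$ is open. Otherwise the equation extends $m$ meromorphically to $\mathbb C^n=\bigcup_j\Phi_{-jt}(H)$.

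Suppose $m$ is not constant. By Lemma 8(a), $Vm\not\equiv0$. The meromorphic function $V^2m/Vm$ is $\Phi_t$-invariant, so it is constant by (b). By (a), applied first to $Vm$ and then to $m$, both are constant. This is a contradiction.

**Proof of (2).** Replace $\mathbb P^N$ by the projective span of $\sigma(\mathbb B)$. By the identity theorem $\sigma(\varphi_t(\mathbb B))$ has the same span, so $A$ induces an automorphism of it.

If the span has positive dimension, triangularize a matrix of $A$. This gives independent linear forms $l_0,l_1$ with
$$l_0\circ A=c_0l_0,\qquad l_1\circ A=c_1l_1+c_2l_0,\qquad c_0\neq0.$$
Then $m=(l_1/l_0)\circ\sigma$ is a nonconstant meromorphic function that contradicts (1). This completes the proof of Theorem A. ∎

**Proof of Corollary B.** The real flow is proper, because it moves every compact set into $H$, where $\varphi_t\to\infty$ locally uniformly. By (W) and Baire's theorem, the complex flow has a dense orbit. The statement about $\mathbb C^n/\mathbb Z$ is Lemma 8(b).

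It remains to see that the action is free. Suppose $\Phi_\tau(p)=p$ with $\tau\ne0$. For large $t$, the loop $x\mapsto\Phi_{t+x\tau}(p)$, $0\le x\le1$, lies in $H$. By periodicity,
$$\int_0^1\log z(\Phi_{t+x\tau}(p))\,dx$$
has zero derivative in $t$. But its real part tends to $\infty$, a contradiction. ∎

## 6. Proof of Theorem C

We work on $H_0$, which is biholomorphic to $\mathbb B$, and again write $u=w/\sqrt z$.

**Part (1).** For $\alpha\in\mathbb R$ put
$$\varphi_t(z,w)=\big(z+t,\ e^{i\alpha t}w\sqrt{1+t/z}\big).$$
This is a semigroup on $H_0$, since $|w|^2|1+t/z|<\operatorname{Re}z+t$. It is parabolic, since it acts by $z\mapsto z+t$ on $\{w=0\}$.

The surjective submersion $u:H_0\to\mathbb B^{n-1}$ satisfies $u\circ\varphi_t=e^{i\alpha t}u$. Suppose $u(p)=u(q)$. After applying $D_{1/t}$ and a rotation, both $\varphi_t(p)$ and $\varphi_t(q)$ converge to $(1,u(p))\in H_0$. So their Kobayashi distance tends to $0$. Hence every semiconjugacy to automorphisms of a Kobayashi hyperbolic manifold factors through $u$. Thus $u$ is the canonical semi-model.

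**Part (2).** Let $n=3$ first. We realize a Short $\mathbb C^2$, of the kind found by Fornæss [Fo], as a fibre of the model.

On $\overline{\mathbb B^2}$ consider the fields
$$W_1=(-u_1,0),\quad W_2=(0,-u_2),\quad W_3=-u+(0,u_1^2/2),\quad W_4=-u+(u_2/2,0).$$
For each of them, $-\langle W_i(u),u\rangle$ lies in the closed sector $|\arg|\le\pi/6$. Flow successively along $W_2,W_3,W_1,W_4,W_2$ for the times $L,1,L,1,L$. As $L\to\infty$, the composition converges uniformly to
$$Q(u)=(cu_1^2,0),\qquad c=\tfrac14(e^{-2}-e^{-3}).$$
Put $\varepsilon_m=(c/8)^{2^m}$ for $m\ge0$. For each $m$, choose such a block of five flows whose composition is within $c\varepsilon_m^2/4$ of $Q$. List the flows of all the blocks, in order, as $\exp(c_jV_j)$ for $j\ge1$.

For numbers $0<s_1<s_2<\cdots$ define
$$\beta_j(z)=\frac1{2\pi\cosh\big((\log z-s_j)/2\big)},\qquad X=\Big(z,\ \frac w2+\sqrt z\sum_jc_j\beta_j(z)V_j(u)\Big).$$
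The series converges locally uniformly if $\sum c_je^{-s_j/2}<\infty$. Since $|\arg\beta_j|<\pi/4$, the function
$$\theta_X=z-|w|^2-2|z|\sum_jc_j\beta_j(z)\langle V_j(u),u\rangle$$
has positive real part. Also $z(t)=e^tz(0)$ along trajectories. So $X$ generates a semigroup on $H_0$. It is hyperbolic, since it acts by $z\mapsto e^tz$ on $\{w=0\}$.

Over the ray $z=e^s$ the flow is
$$\frac{du}{ds}=\sum_jc_j\beta_j(e^s)V_j(u).$$
Each $\beta_j(e^s)$ is a probability density in $s$, centred at $s_j$, with exponential tails. Cut $[0,\infty)$ at the midpoints between consecutive $s_j$. If the gaps $s_j-s_{j-1}$ (with $s_0=0$) grow fast enough, Gronwall's inequality shows that the transition map across the $j$th interval is within any preassigned distance of $\exp(c_jV_j)$. We can therefore arrange that the transition map $g_m$ across the $m$th block satisfies
$$|g_m-Q|\le c\varepsilon_m^2/2\quad\text{on }\mathbb B^2 .$$

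The function $z$ extends holomorphically to $\Omega$ by $z\circ\Phi_t=e^tz$, and it takes values in the right half-plane. The fibre $M=\{z=1\}\subset\Omega$ is an increasing union of balls, with coordinates $u^{(m)}$ related by $u^{(m+1)}=g_m(u^{(m)})$. We have
$$\max(|u^{(m+1)}|,\varepsilon_{m+1})\le\max(|u^{(m)}|,\varepsilon_m)^2 .$$
This inequality has two consequences.

First, $u^{(m)}\to0$ at every point of $M$, so the Kobayashi pseudodistance of $M$ vanishes. Since $z$ maps $\Omega$ to a half-plane, $M$ is exactly one class of points at Kobayashi pseudodistance zero in $\Omega$.

Second, the functions $2^{-m}\log\max(|u^{(m)}|,\varepsilon_m)$ decrease to a bounded plurisubharmonic function $\psi$ on $M$. At the point $u^{(0)}=0$ we have $\psi=\log(c/8)$. At the point $u^{(0)}=(\frac12,0)$, induction gives
$$|u_1^{(m+1)}|\ge\tfrac c2|u^{(m)}_1|^2,\qquad \tfrac c2|u_1^{(m)}|\ge(c/4)^{2^m},$$
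so $\psi\ge\log(c/4)$ there. Thus $\psi$ is not constant, and $M$ is not biholomorphic to $\mathbb C^2$.

In $\mathbb B^k\times\mathbb C^{n-k}$, every class of points at pseudodistance zero is a Euclidean space. So $\Omega$ is not of this form.

For $n>3$, let the fields $V_j$ have zero components in $u_3,\dots,u_{n-1}$. These coordinates are then bounded invariant functions, and the same argument applies to $M=\{z=1,\ u_3=\dots=u_{n-1}=0\}$. ∎
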